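# Continuous-Variable Quantum Key Distribution Without a Distance Limit Using a Single Constant-Rate Code

Claude

*Autonomous unpublished manuscript*

**Abstract**—Continuous-variable quantum key distribution (CV-QKD) with one constant-rate forward error correction (FEC) code normally works only within a narrow window of distances. Rate-adaptive FEC attains at best the secret key rate (SKR) $\beta I_{AB}-\chi_{EB}$, which itself vanishes at a finite distance in the presence of excess noise. In this work, we remove both limits by digital post-processing. Bob splits his samples on short links and pools them on long links, so that an unmodified decoder always sees exactly its design channel. Splitting preserves the reconciliation efficiency, and pooling lowers Eve's Holevo information. For fixed input excess noise below an explicit threshold, the asymptotic SKR against collective attacks is of order $T$ at arbitrarily small transmittance $T$, which is the optimal scaling. We prove that tuned modulation variance, trusted noise and ideal rate-adaptive FEC jointly give no key beyond an explicit distance, and that symbol-wise post-selection by Bob gives at most $O(T^2\ln(1/T))$. For example, at an excess noise of 0.07 shot noise units (SNU), the standard formula gives no key beyond 238 km, whereas a rate-0.06 code with pooling has no maximum distance.

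**Index Terms**—CV-QKD, information reconciliation, distance-adaptivity, Holevo bound, secret key rate

## I. Introduction

Large quantum computers would break the public-key schemes in use today. Quantum key distribution is one answer to this threat, since its security does not depend on computational assumptions. Its continuous-variable form encodes data in the quadratures of coherent states and can be built from telecom components [1]. The price is a demanding information reconciliation (IR) step, which has to operate near capacity at low signal-to-noise ratio (SNR).

Berl *et al.* [2] recently showed that one constant-rate code covers only a few kilometers of distance, and they compared three remedies experimentally. Adding trusted loss gave key up to 47.7 km and tuning the modulation variance up to 79 km, both with a considerable SKR penalty. Rate-adaptive FEC came close to the reference curve $\beta I_{AB}-\chi_{EB}$ over part of the range.

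Other work has adapted a fixed code to lower SNR by repetition [3], [4], and observations have been combined before decoding in a 150 km experiment [5]. There, combining serves to match the SNR, and the rate formulas of [3], [4] still charge $\chi_{EB}$ for every raw sample. The recent finite-key proof against general attacks uses the same charge [6]. Efficiencies above one have been proposed, but their security is unresolved [7]. The reach can also be extended by trusted noise [8], [9] or by post-selection that emulates a noiseless amplifier [10], [11]. Entanglement distillation tolerates much more noise than any of these methods, but requires non-Gaussian quantum operations [12].

In this paper, we go beyond the reference curve with the hardware and the constant-rate code of [2]. Our main step is to evaluate Eve's information *after* samples have been pooled. We show that this changes how the SKR scales with loss, and that the benefit holds against all collective attacks. A complementary splitting method removes the minimum distance. All results are analytical.

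We build on several known ideas. Repetition codes can raise the noise threshold of BB84 [13], and Mao *et al.* suggested that CV-QKD could profit from not counting leakage twice [14]. Our splitting step is a rotation from the geometric mean decomposition [15], used in the spirit of layered rateless codes [16]. Our security reduction makes the Gaussification argument of [17], [18] an active protocol step.

## II. Distance-Adaptive Reconciliation

We consider Gaussian modulation, heterodyne detection and reverse reconciliation. Entropies are in nats, and $g(x)=(1+x)\ln(1+x)-x\ln x$. The channel has transmittance $0<T<1$ and excess noise $\xi>0$, referred to its *input*. The trusted detector has efficiency $T_{\rm det}$ and electronic noise $\nu_{\rm el}$. We write

$$N=\frac{V_{\rm mod}}2,\quad \varepsilon=\frac\xi2,\quad \omega=\frac{T\varepsilon}{1-T},\quad n_B=T(N+\varepsilon),\quad \Delta=\frac{1+\nu_{\rm el}}{T_{\rm det}}\ge1 .$$

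After rescaling, Alice's variable $X$ and Bob's variable $Y$ satisfy

$$X=\sqrt s\,Y+G,\qquad s=\frac{TN}{\Delta+T\varepsilon},\tag{1}$$

where $Y$ and $G$ are independent $\mathcal{CN}(0,1)$ variables. Hence $I_{AB}=\ln(1+s)$.

We fix a binary code of rate $R_c$, designed for $2k$-dimensional reconciliation [19] at SNR $s_0$. In [2], $k=4$. Bob groups his uniformly random raw bits into words $u\in\{(\pm1\pm i)/\sqrt{2k}\}^k$ and sends their syndrome. For each word, the decoder receives

$$\big(\varrho_0,\ \sqrt{s_0}\,\varrho_0u+G\big),\qquad \varrho_0^2\sim{\rm Gamma}(k,1),\quad G\sim\mathcal{CN}(0,I_k).\tag{2}$$

We call (2) the *design channel* and let FER be the frame error rate of the code on it. The rate per complex symbol is $R=2R_c\ln2$, and the efficiency is $\beta=R/\ln(1+s_0)$.

The usual extracted SKR is $(1-{\rm FER})(R-\chi_{EB})$. On short links $\chi_{EB}$ exceeds $R$, and on long links decoding fails. Table I lists the remedies of [2] and the two methods introduced here.

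**Table I. Methods for distance-adaptive CV-QKD**

| Method | Description |
|---|---|
| ①, ② [2] | One code, with tuned modulation variance or trusted loss |
| ③ [2] | Rate-adaptive code |
| ④ | One code, with pooling of samples ($s\le s_0$) |
| ⑤ | One code, with splitting of samples ($s\ge s_0$) |

In method ④, set $p=s/s_0$. Each word $u$ is handled as follows.

1. Bob tosses a coin with success probability $p$ until the $k$-th success. If this takes $m$ tosses, he collects the next $m$ samples in $y\in\mathbb C^m$ and sets $\varrho=\|y\|$.
2. He appends $k-1$ locally generated standard Gaussian columns to $y$. Gram–Schmidt orthonormalization, starting with $y$, gives an $m\times k$ matrix $Q$.
3. With $V_u$ a fixed unitary whose first column is $u$, he sets $W=QV_u^\dagger$, so that $y=\varrho Wu$. He announces $M=(m,\varrho,W)$.
4. Alice passes $(\sqrt p\,\varrho,\ W^\dagger x)$ to the decoder, where $x$ holds her $m$ samples. Failed frames are discarded.

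Method ⑤ acts componentwise on $\ell$ frame-sized blocks. A *pair of SNR $c$* consists of a $\mathcal{CN}(0,1)$ variable held by Bob and jointly Gaussian side information that leaves Alice a conditional variance $1/(1+c)$. Bob can create a pair of SNR zero locally. The parties keep one such pair as a *carry*, initially of SNR zero, and repeat the following steps.

1. If the carry has SNR below $s_0$, its partner is the next measured block, and they stop if none is left. Otherwise, its partner is a new pair of SNR zero.
2. Let $Y',Y''$ be Bob's two variables, with SNRs $c',c''$. Since $s_0$ lies between $c'$ and $c''$, there is an angle $\theta$ with
$$\frac{\cos^2\theta}{1+c'}+\frac{\sin^2\theta}{1+c''}=\frac1{1+s_0}.\tag{3}$$
3. Bob reconciles $Z=Y'\cos\theta+Y''\sin\theta$ as one frame, using method ④ with $p=1$. If decoding fails, he discloses the raw bits of this frame. Either way, Alice learns $Z$.
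4. The new carry is $-Y'\sin\theta+Y''\cos\theta$.

## III. System Model

We work in the asymptotic setting of [2]. The frame length tends to infinity at fixed $R_c$ and FER. The costs of parameter estimation, verification hashes and finite-precision announcements are neglected. Eve performs an arbitrary collective attack whose fourth quadrature moments are bounded by some fixed constant. The parameters $T$ and $\xi$ are defined by the observed second moments.

### A. Eve's Entropy

We first consider the entangling-cloner attack. The signal mode $a$ is thermal with mean photon number $N$. Eve holds a two-mode squeezed vacuum on modes $f,e_2$ with mean photon number $\omega$. She forwards $b=\sqrt T a+\sqrt{1-T}f$ and keeps $e_1=\sqrt{1-T}a-\sqrt Tf$ and $e_2$.

Bob's outcome, referred to the detector input, has variance $v=n_B+\Delta$. Given $Y=y$, Eve holds a fixed Gaussian state $\tau$ displaced by $(\kappa_1y,\kappa_2y^*)$, where

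$$\kappa_1=\sqrt{T(1-T)/v}\,(N-\omega),\qquad \kappa_2=\sqrt{(1-T)\omega(1+\omega)/v}.$$

Let $S(t)$ be the entropy of the average of these states over $y\sim\mathcal{CN}(0,t)$, and define

$$\chi(t)=S(t)-S(0).$$

The standard Holevo bound is $\chi_{EB}=\chi(1)$. We also need $t\neq1$. Put

$$w=\frac{1+ts}{1+s},\quad \gamma=\frac{\varepsilon(1+n_B)}N,\quad \varphi=\frac{\varepsilon(N+1)(1+T\varepsilon)}N,\quad q=N-n_B-\gamma .$$

**Lemma 1.** *We have $S(t)=g(\mu_1)+g(\mu_2)$, where $\mu_1,\mu_2\ge0$ solve*

$$\mu_1-\mu_2=D:=\gamma+qw,\qquad \mu_2(\mu_1+1)=P:=(N+1)\gamma w-\varphi.\tag{4}$$

*The function $S$ is concave, and $\mu_1,\mu_2$ are nondecreasing in $w$. For $t\le1$,*

$$N_c:=\frac{N(1-T+T\varepsilon)}{1+n_B}\le\mu_1\le N,\qquad \mu_2\le\omega.\tag{5}$$

*Proof.* The averaged state is Gaussian with

$$A=\langle e_1^\dagger e_1\rangle=(1-T)N+T\omega+(t-1)\kappa_1^2,$$
$$B=\langle e_2^\dagger e_2\rangle=\omega+(t-1)\kappa_2^2,$$
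$$C=\langle e_1e_2\rangle=-\sqrt{T\omega(1+\omega)}+(t-1)\kappa_1\kappa_2 .$$

Two-mode squeezing turns it into a product of thermal states with means $\mu_1,\mu_2$. It preserves $D=A-B$ and $P=B(A+1)-C^2$.

Since $(t-1)/v=(w-1)/(TN)$ and the quadratic terms in $P$ cancel, both invariants are affine in $w$. At $w=1$, they equal $N-n_B$ and $T\varepsilon(N+1)$. Their slopes are

$$\frac{(1-T)(N-\omega)^2-\varepsilon(1+\omega)}N=q,$$
$$\frac\varepsilon N\Big[T(N-\omega)^2+(1+\omega)\big((1-T)N+T\omega+1\big)+2T(1+\omega)(N-\omega)\Big]=(N+1)\gamma .$$

This proves (4).

An increment $S(t+h)-S(t)$ is the Holevo information of a random displacement of variance $h$ applied to the state with parameter $t$. Raising $t$ adds independent noise, which cannot increase this information. Hence $S$ is concave. In the squeezing frame where $C=0$, raising $t$ adds nonnegative amounts to $A$ and $B$, and changes $C^2$ only to second order. Hence $\mu_1$ and $\mu_2$ are nondecreasing.

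The smallest possible $w$ is $(1+T\varepsilon)/(1+n_B)$, reached at $t=0$ and $\Delta=1$. There $P=0$ and $\mu_1=D=N_c$. At $w=1$, the polynomial $\mu(\mu+D+1)-P$ is negative at $0$ and positive at $n_B$. Thus $\mu_2<n_B$ and $\mu_1<N$. Finally, $\mu_2\le B\le\omega$ for $t\le1$. ∎

### B. Information Reconciliation

**Lemma 2.** *Under (1), both methods present exactly the design channel (2) to the decoder, and the announcements $M$ are independent of the words. Method ④ uses $k/p$ samples per word on average. Method ⑤ produces $L=\lfloor \ell I_{AB}/\ln(1+s_0)\rfloor$ frames.*

*Proof.* For method ④, $\mathbb E m=k/p$. Given $m$, the matrix $Q$ is Haar distributed and independent of $\varrho$. By right invariance, $W$ has the same law for every $u$. Moreover,

$$W^\dagger x=\sqrt{s_0}\,(\sqrt p\,\varrho)\,u+W^\dagger G,$$

and $W^\dagger G\sim\mathcal{CN}(0,I_k)$ is independent of $(M,u)$. A geometric sum of unit-mean exponential variables is exponential with mean $1/p$. As $\varrho^2$ is a sum of $k$ such sums, $p\varrho^2\sim{\rm Gamma}(k,1)$.

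For method ⑤, $Z$ and the new carry are independent $\mathcal{CN}(0,1)$ variables. By (3), Alice's conditional mean of $Z$, suitably scaled, satisfies (1) with SNR $s_0$. The rotation preserves the determinant of her conditional covariance matrix. Once she knows $Z$, the new carry therefore has an SNR $c$ with

$$(1+c)(1+s_0)=(1+c')(1+c'').$$

At termination, $(1+s)^\ell=(1+s_0)^L(1+c)$ with $0\le c<s_0$. ∎

### C. Post-processing

Before IR, the parties multiply each pair of samples by a public random phase from $\{\pm1,\pm i\}$. They then apply a normalized Walsh–Hadamard transform of size $J$ to consecutive $J$-tuples. Each of the $J$ output streams is reconciled and hashed separately. These steps leave the law (1) unchanged.

Call the data behind one word of method ④, or behind one word from each of the $L$ frames of method ⑤, a *group*. Let $U$ denote the undisclosed words of a group and $M$ its announcements, including any disclosed frames.

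**Lemma 3.** *As $J\to\infty$, the entropy $H(U|EM)$ of a group, with $E$ purifying the stream, converges to its value under the entangling cloner. The convergence is uniform over the admissible attacks.*

*Proof.* In the entanglement-based picture, both steps commute with detection and act as passive optics on the shared modes. Phase averaging removes the first moments and all second moments except the two photon numbers and the Alice–Bob correlation. The averaged state thus has the covariance of the Gaussian state $\sigma$ produced by the entangling cloner. Its characteristic function $\Phi$ is even.

Each stream consists of independent copies of a state $\rho_J$ with characteristic function $\Phi(z/\sqrt J)^J$. By Taylor's theorem and the fourth-moment bound, this converges pointwise to the characteristic function of $\sigma$, even if the attack varies with $J$. Pointwise convergence to the characteristic function of a state implies convergence in trace norm [20], [17]. By Uhlmann's theorem, suitable purifications converge as well.

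A group contains a number of samples with finite mean, so the states of $UME$ also converge. A trace distance $\eta$ changes $H(U|EM)$ by at most $2\eta\ln|U|+g(\eta)$, whatever the dimension of $EM$ [21]. ∎

The purification of a stream contains Eve's system, the public phases and all other streams. The $J$ keys are therefore jointly secure if each one is secure against its purification.

Within a stream, the groups are independent and identically distributed. Hence $n$ groups have smooth min-entropy $nH(U|EM)-o(n)$ [22]. Restricting the subnormalized state to a given decoding outcome does not lower this entropy [23], [6]. Privacy amplification then extracts this amount minus the syndrome length, which is $k(2\ln2-R)$ per word.

## IV. Results

We begin with the rates of the two methods.

**Theorem 1.** *The following asymptotic rates per channel use are secure against collective attacks:*

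$${\rm SKR}_4=(1-{\rm FER})\,\frac s{s_0}\Big[R-\chi\Big(\frac{s_0}s\Big)\Big]\qquad(s\le s_0),\tag{6}$$

$${\rm SKR}_5=(1-{\rm FER})\,\beta I_{AB}-\chi(1-{\rm FER})\qquad(s\ge s_0).\tag{7}$$

*On the channel (1), the FER is that of the design point at every distance.*

*Proof.* The last statement is Lemma 2. By Lemma 3, it suffices to treat the entangling cloner.

For method ④, fix $M$ and extend $W$ to an $m\times m$ unitary $V$. Eve may apply the passive transformation $V^\dagger$ to her $e_1$ modes and $V^{\mathsf T}$ to her $e_2$ modes. This leaves $\tau^{\otimes m}$ invariant. It maps her displacement to $(\kappa_1\varrho u_j,\kappa_2\varrho u_j^*)$ on the mode pairs $j=1,\dots,k$, and to zero on the others.

Each $\varrho u_j$ has mean zero, a square of mean zero, and squared modulus $\varrho^2/k$. After averaging over $u$, pair $j$ thus has the same first and second moments as the Gaussian state with $t=\varrho^2/k$. Gaussian states maximize entropy at fixed moments. Subadditivity and Jensen's inequality give

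$$I(U;E|M)\le k\,\mathbb E\,\chi(\varrho^2/k)\le k\,\chi(1/p).$$

Since $U$ is uniform and independent of $M$, each word of a decoded frame yields at least $k[R-\chi(1/p)]$. There are $p/k$ words per sample, which proves (6).

For method ⑤, let $F$ be the set of failed frames and give $Z_F$ to Eve. The variables $Z_1,\dots,Z_L$ are independent. Eve's information on the remaining words, per complex symbol of the frame length, is therefore at most

$$I(Z_{F^c};E|Z_F)\le I(Y_1\dots Y_\ell;E|Z_F)\le\sum_{i=1}^\ell\chi(t_i).$$

The last step uses subadditivity, with $t_i={\rm Var}(Y_i|Z_F)=1-\sum_{j\in F}a_{ji}^2$ and $a_{ji}=\mathbb E Z_jY_i^*$.

All steps are real rotations and only one carry is left over, so $\sum_{j,i}a_{ji}^2\ge\ell-1$. Each frame fails with probability FER. Averaging over $F$ and using the concavity and monotonicity of $\chi$ gives the rate

$$(1-{\rm FER})\,\frac{LR}\ell-\chi\Big(1-{\rm FER}+\frac{\rm FER}\ell\Big).$$

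Letting $\ell\to\infty$ proves (7). ∎

As ${\rm FER}\to0$, (7) equals the reference curve $\beta I_{AB}-\chi_{EB}$ at *every* distance shorter than the design distance. At nonzero FER, concavity shows that it falls short of $(1-{\rm FER})(\beta I_{AB}-\chi_{EB})$ by at most ${\rm FER}\,[\chi(1)-\chi'(1)]$.

Concavity also gives $p\chi(1/p)\le\chi_{EB}$. Therefore (6) is never below the conventional rate for repetition, in which $\chi_{EB}$ is charged per sample. The difference is decisive at high loss.

**Theorem 2 (no maximum distance).** *Suppose that $n_B\le s_0q$ and $s\le s_0$. Then, for every trusted detector,*

$$\chi(s_0/s)\le\bar\chi(T):=g\big((1+s_0)N\big)-g(N)+g(\delta),\qquad \delta=\frac{s_0(N+1)\gamma}{N+1-n_B+s_0q}.\tag{8}$$

*If the hypotheses and $R>\bar\chi(T_1)$ hold at one transmittance $T_1$, then at the same $N$, $\xi$ and $\Delta$*

$${\rm SKR}_4\ge(1-{\rm FER})\,\frac{R-\bar\chi(T_1)}{s_0}\cdot\frac{TN}{\Delta+T\varepsilon}\qquad\text{for all }0<T\le T_1.\tag{9}$$

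*Proof.* The value $t=0$ corresponds to $w_0=1/(1+s)$, and $t=s_0/s$ corresponds to $(1+s_0)w_0$. We mark quantities at the second point by a prime. Subtracting the two instances of $P=\mu_2(\mu_2+D+1)$ gives

$$(\mu_2'-\mu_2)(\mu_2'+\mu_2+D'+1)+\mu_2(D'-D)=s_0(N+1)\gamma w_0 .$$

The hypothesis implies $q>0$, so $D'\ge D$. Therefore

$$\mu_2'-\mu_2\le\frac{s_0(N+1)\gamma w_0}{1+\gamma+(1+s_0)qw_0}\le\delta,$$

because the fraction increases with $w_0$ and $w_0\le1$.

The hypothesis also gives $\delta\le s_0\gamma$. It follows that

$$\mu_1'-\mu_1\le s_0(qw_0+\gamma)=s_0D\le s_0\mu_1 .$$

Since $\mu g'(\mu)$ is increasing, so is $g((1+s_0)\mu)-g(\mu)$. Together with $\mu_1\le N$, this gives $g(\mu_1')-g(\mu_1)\le g((1+s_0)N)-g(N)$. Concavity of $g$ gives $g(\mu_2')-g(\mu_2)\le g(\delta)$, which proves (8).

When $T$ decreases, $s$, $n_B$ and $\gamma$ decrease and $q$ increases. The hypotheses thus remain valid and $\delta$ decreases. Now (9) follows from (6). ∎

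No repeaterless protocol exceeds $-\ln(1-T)$ [24], so the linear scaling in (9) is optimal. We next show that methods ① to ③ cannot attain it. The finite reach of the standard formula is familiar from numerical evaluations. The following bound is explicit and holds for all parameter choices at once.

**Theorem 3 (reach of the standard formula).** *If*

$$\xi\big[(1-T)\ln(1+1/\omega)-T\big]\ge1,\tag{10}$$

*then $I_{AB}\le\chi_{EB}$ for every modulation variance and every trusted detector. For each $\xi>0$, (10) holds for all $T$ below a threshold, which is approximately $(2/\xi)e^{-1/\xi}$ for small $\xi$.*

*Proof.* Let a dot denote $w\,d/dw$. Since $I_{AB}=-\ln w_0$,

$$I_{AB}-\chi_{EB}=\int_{w_0}^1(1-\dot S)\,\frac{dw}w .$$

By (4), $\dot D=D-\gamma$ and $\dot P=P+\varphi$. With $\Gamma=\mu_1+\mu_2+1$, differentiation gives

$$\Gamma\dot\mu_1=(\mu_1+1)(\mu_1-\gamma)+\varphi,\qquad \Gamma\dot\mu_2=\mu_2(\mu_2+1)+\gamma\mu_2+\varphi .$$

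The two bounds on $\mu_1$ in (5) imply

$$\varphi\ge(\mu_1+1)(\gamma-\varepsilon T),\qquad \varphi=\varepsilon(1-T+T\varepsilon)\Big(1+\frac1{N_c}\Big)\ge\varepsilon(1-T)\Big(1+\frac1{\mu_1}\Big).$$

We now use $\dot\mu_1\ge0$, $\mu_2\le\omega$ and $g'(\mu)=\ln(1+1/\mu)\ge1/(\mu+\tfrac12)$. These give

$$\Gamma\dot\mu_1g'(\mu_1)\ge\frac{(\mu_1+1)(\mu_1-\varepsilon T)}{\mu_1+\frac12}\ge\mu_1+1-\Big(1+\frac1{\mu_1}\Big)\Big(\frac12+\varepsilon T\Big),$$

$$\Gamma\dot\mu_2g'(\mu_2)\ge\mu_2+\varepsilon(1-T)\Big(1+\frac1{\mu_1}\Big)g'(\omega).$$

Adding the two inequalities, we obtain

$$\Gamma(\dot S-1)\ge\Big(1+\frac1{\mu_1}\Big)\Lambda,\qquad \Lambda=\varepsilon(1-T)g'(\omega)-\varepsilon T-\frac12.\tag{11}$$

Condition (10) states that $\Lambda\ge0$. Its left side decreases in $T$ and diverges as $T\to0$. ∎

The rate derived in [9] for single-mode Gaussian measurements also has a finite reach. It credits Alice with her full Holevo information, optimizes $\Delta$, and takes $N\to\infty$. This replaces $\ln w$ by $g(n_A)$, where $n_A=(N+1)w-1$, whose dotted derivative is at most $1+1/(2n_A)$. We have $n_A\ge D$, since both equal $N_c$ at the smallest $w$ and $n_A$ grows faster. Hence $\mu_1\le n_A+\omega$, and for $\Lambda\ge0$, (11) gives $\dot S-1\ge\Lambda/[(1+\omega)(n_A+\omega)]$. For $N\ge1$ and small $T$, we have $n_A\ge N_c\ge\omega$ and $\Lambda\ge1+\omega$, so that rate is not positive.

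Post-selection can produce key where the standard formula gives none [10], [11]. However, it cannot match pooling.

**Theorem 4 (symbol-wise processing).** *Fix $N$, $\xi>0$ and $\Delta$. Let Bob map each sample $Y$, possibly at random, to a raw key symbol $U$ and an announcement $M$. Under the entangling cloner, uniformly over all such maps, the one-way rate satisfies*

$$I(U;X|M)-I(U;E|M)\le O\big(T^2\ln(1/T)\big)\qquad(T\to0).$$

This covers noisy preprocessing and every post-selection filter that Bob applies to single samples.

*Proof.* Put $\bar y=\mathbb E[Y|M]$ and $d_M=\mathbb E\big[\,|\mathbb E[Y|U,M]-\bar y|^2\,\big|\,M\big]$.

*Alice's term.* $I(U;X|M)$ is at most the mean relative entropy of $P_{X|U,M}$ with respect to $\mathcal{CN}(\sqrt s\,\bar y,1)$. This in turn is at most the mean chi-square divergence, which equals $\mathbb Ee^z-1$. Here $z=2s\,{\rm Re}[(Y-\bar y)(Y'-\bar y)^*]$, and $Y,Y'$ are independent copies given $(U,M)$.

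We have $\mathbb Ez=2s\,\mathbb Ed_M$ and $|z|\le2s(|Y|^2+|Y'|^2+2|\bar y|^2)$. Let $\psi(x)=x^2e^x$, so that $e^z-1\le z+\psi(|z|)$. By Jensen's inequality, $\mathbb E\psi(|z|)\le\mathbb E\psi(8s|Y|^2)=O(T^2)$. Hence

$$I(U;X|M)\le2s\,\mathbb Ed_M+O(T^2).$$

*Eve's term.* We keep only mode $e_2$. It is in a coherent state with a random amplitude $\alpha\sim\mathcal{CN}(0,\omega)$, which equals $\kappa_2Y^*$ plus independent noise. Let $n_M$ and $r_M$ be the second and fourth absolute central moments of $\alpha$ given $M$. Then $n_M^2\le r_M$ and $\mathbb Er_M\le32\omega^2$.

Let $1-\lambda$ be the largest eigenvalue of her state $\rho_M$ given $M$. Its overlap with the coherent state at the conditional mean gives $\lambda\le n_M$. With $\alpha'$ a conditionally independent copy of $\alpha$,

$${\rm tr}\,\rho_M^2=\mathbb E\big[e^{-|\alpha-\alpha'|^2}\big|M\big]\le1-2n_M+8r_M,$$

which gives $\lambda\ge n_M-4r_M$. The entropy of $\rho_M$ is at least the binary entropy of $\lambda$, which is at least $g(\lambda)-2\lambda^2$. Hence it is at least $g(n_M)-g(4r_M)-2r_M$.

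Given $U$ as well, her entropy is at most $g({\rm Var}(\alpha|U,M))$. By concavity, the average of this over $U$ is at most $g(n_M)-g'(n_M)\kappa_2^2d_M$. Therefore

$$I(U;E|M)\ge\kappa_2^2\,\mathbb E[g'(n_M)d_M]-O\big(T^2\ln(1/T)\big).$$

*Difference.* It remains to bound $\mathbb E[(2s-\kappa_2^2g'(n_M))d_M]$. As $T\to0$, the ratio $2s/\kappa_2^2$ stays below a constant $c$. The integrand is thus positive only if $n_M>n_*:=1/(e^c-1)$. In that case it is at most $c\kappa_2^2d_M\le cn_M\le cr_M/n_*$, whose mean is $O(T^2)$. ∎

We illustrate the bounds with the operating point of [2]: $R_c=0.06$, $\beta=0.9596$ and $V_{\rm mod}=5$ SNU. With two code bits per complex symbol,

$$R=0.08318,\qquad s_0=0.09055,\qquad g((1+s_0)N)-g(N)=0.07338 .$$

We assume 0.2 dB/km. The excess noise values are our own choices and are not taken from the measurements in [2].

For $\xi=0.07$ and $T_1=0.01$, (8) gives $\delta=1.230\times10^{-3}$ and $R-\bar\chi>3\times10^{-4}$. Method ④ therefore gives key at every distance from 100 km onward, for every trusted detector. By (10), the standard formula gives none beyond 238 km, even with $\beta=1$ and jointly optimized modulation variance and trusted noise.

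Table II shows the case $\xi=0.06$, for which (10) holds beyond 286 km. Already at 100 km, the constant-rate code exceeds an ideal rate-adaptive code of the same efficiency.

**Table II. Closed-form SKR in nats per symbol ($\xi=0.06$, $V_{\rm mod}=5$, $\Delta=1$, factor $1-{\rm FER}$ omitted)**

| Distance | $\beta I_{AB}-\chi_{EB}$, $\beta=0.9596$ | $I_{AB}-\chi_{EB}$ | Method ④, bound (9) with $T_1=T$ |
|---|---|---|---|
| 100 km | $2.4\times10^{-4}$ | $1.2\times10^{-3}$ | $\ge4.1\times10^{-4}$ |
| 150 km | no key | $5.5\times10^{-5}$ | $\ge4.7\times10^{-5}$ |
| 200 km | no key | no key | $\ge4.8\times10^{-6}$ |
| 300 km | no key | no key | $\ge4.8\times10^{-8}$ |

## V. Discussion

The gain of pooling has a simple origin. At high loss, Eve's mode $e_2$ is almost in the vacuum state, where entropy rises with unbounded slope. It contributes on the order of $\varepsilon T\ln(1/T)$ per sample to $\chi_{EB}$, which eventually exceeds $I_{AB}\propto T$. Pooling concentrates the displacements of about $1/p$ samples in one mode. The contribution per sample becomes approximately $p\,g(s_0\varepsilon/N)$, which is linear in $T$. Like virtual noiseless amplification [10], [11], pooling widens the distribution of Bob's variable without changing the conditional states. It does so at a yield of $p$ and without rejecting any sample.

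Neither method changes the optics, the code or the decoder, and both can be configured after the quantum transmission. Pooling costs $O(k^2)$ operations and about $k$ announced complex numbers per sample, and it lowers the decoding load by the factor $p$. Splitting costs one rotation per symbol, but its frames are decoded in sequence and their number grows with $I_{AB}$. Both need local Gaussian randomness. The Hadamard transform adds $O(\log J)$ operations per sample.

The results have the following limits.

- The security proof is asymptotic and covers collective attacks. In practice, the block length needed to estimate $\xi$ grows with loss and will bound the reach.
- Unlimited reach requires bounded input-referred noise. An untrusted noise floor at the channel output still ends key generation at a finite distance.
- At low excess noise, the cutoff of the standard formula lies beyond practical distances. Pooling can then be slightly worse than ideal rate adaptation. At equal FER, it is never worse than a rate-adaptive code of efficiency $\beta\ln(1+s_0)/s_0$.
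- Theorem 4 does not cover post-selection by Alice or two-way protocols, and we claim no improvement over entanglement distillation [12].

## VI. Conclusion

In this work, we show that the distance window of constant-rate FEC can be removed entirely in post-processing. Splitting lets one code keep its efficiency and frame error rate on all shorter links. Pooling does the same for the frame error rate on all longer links, and it also lowers Eve's information. Below an explicit excess noise threshold, the resulting SKR is linear in the transmittance at arbitrarily high loss. Neither ideal rate adaptation with tuned system parameters nor symbol-wise post-selection by Bob achieves this. Natural next steps are an experimental test on recorded data and a finite-key proof against general attacks, for which [6] is a starting point.

## References

[1] F. Laudenbach *et al.*, *Adv. Quantum Technol.* 1, 1800011 (2018).

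[2] J. Berl, U. Akin, E. E. Cil, L. Schmalen, and T. Fehenberger, "Practical methods for distance-adaptive continuous-variable quantum key distribution," *J. Lightw. Technol.* (2026), arXiv:2603.10480.

[3] P. Jouguet, S. Kunz-Jacques, and A. Leverrier, *Phys. Rev. A* 84, 062317 (2011).

[4] J. Martinez-Mateo and D. Elkouss, *EPJ Quantum Technol.* (2025), arXiv:2501.11009.

[5] Y. Xu *et al.*, "Fully integrated continuous-variable quantum key distribution with composable security over 100 km," arXiv:2608.29200.

[6] A. Leverrier, "Finite-key security of Gaussian-modulated CVQKD without active symmetrisation," arXiv:2612.19372.

[7] K. Gümüş *et al.*, arXiv:2409.13667.

[8] R. García-Patrón and N. J. Cerf, *Phys. Rev. Lett.* 102, 130501 (2009).

[9] G. Ortolano, S. Pirandola, and L. Banchi, arXiv:2512.15502.

[10] J. Fiurášek and N. J. Cerf, *Phys. Rev. A* 86, 060302(R) (2012).

[11] N. Walk, T. C. Ralph, T. Symul, and P. K. Lam, *Phys. Rev. A* 87, 020303(R) (2013).

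[12] F. A. Mele, L. Lami, and V. Giovannetti, *Nat. Photon.* 19, 329 (2025).

[13] G. Smith, J. M. Renes, and J. A. Smolin, *Phys. Rev. Lett.* 100, 170502 (2008).

[14] H.-K. Mao *et al.*, arXiv:2501.07006.

[15] Y. Jiang, W. W. Hager, and J. Li, *Linear Algebra Appl.* 396, 373 (2005).

[16] U. Erez, M. D. Trott, and G. W. Wornell, *IEEE Trans. Inf. Theory* 58, 530 (2012).

[17] M. M. Wolf, G. Giedke, and J. I. Cirac, *Phys. Rev. Lett.* 96, 080502 (2006).

[18] R. García-Patrón and N. J. Cerf, *Phys. Rev. Lett.* 97, 190503 (2006).

[19] A. Leverrier, R. Alléaume, J. Boutros, G. Zémor, and P. Grangier, *Phys. Rev. A* 77, 042325 (2008).

[20] C. D. Cushen and R. L. Hudson, *J. Appl. Probab.* 8, 454 (1971).

[21] A. Winter, *Commun. Math. Phys.* 347, 291 (2016).

[22] F. Furrer, J. Åberg, and R. Renner, *Commun. Math. Phys.* 306, 165 (2011).

[23] M. Tomamichel and A. Leverrier, *Quantum* 1, 14 (2017).

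[24] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, *Nat. Commun.* 8, 15043 (2017).
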